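\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
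\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\title[Automorphisms of supersingular isogeny graphs]{Automorphisms of supersingular isogeny graphs via volcanoes in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism groups of supersingular isogeny graphs in large characteristic, for every fixed finite set of isogeny degrees which are not all powers of one prime. The only nontrivial automorphism is Frobenius. The proof gives more: a permutation of the supersingular $j$-invariants which respects isogenies at two primes, with boundedly many exceptions, agrees with the identity or with Frobenius outside a set of bounded size. No hypothesis on Hecke eigenvalues is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Supersingular isogeny graphs were used by Mestre \cite{Mes86} to compute modular forms and by Pizer \cite{Piz90} to construct Ramanujan graphs. Their fine structure has received much attention since they entered cryptography \cite{CGL09}. These graphs have one evident symmetry, the Frobenius involution $\Fr : j \mapsto j^p$ (see \cite{ACL23}). A common heuristic holds that they otherwise behave like random regular graphs (see, e.g., \cite{Orv24}), so one expects no further symmetry. Mayo \cite{May24} proved this for the $\ell$-isogeny graph in characteristic $p>71$ under a condition on the Hecke operator at $\ell$ acting on $S_2(\Gamma_0(p))$. For fixed $p$, his condition holds for a density one set of primes $\ell$. The situation met in practice is the opposite one, with small fixed degrees and large $p$. To our knowledge, there has been no set of degrees for which the automorphism group was known for all large $p$.

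In this paper, we solve that problem whenever the degrees involve at least two primes. Let $\Sigma_p$ be the set of supersingular $j$-invariants in characteristic $p$. For a finite set $\cN$ of integers greater than $1$ and prime to $p$, let $\cG(p,\cN)$ be the simple graph on $\Sigma_p$ in which two distinct vertices are adjacent if they are joined by a cyclic isogeny with degree in $\cN$. When $\cN$ consists of primes, this is the simple graph underlying the $L$-isogeny graph of \cite{ABC25}.

\begin{theorem}\label{main_thm}
Let $\cN$ be a finite set of integers greater than $1$ which are not all powers of a single prime. For all sufficiently large primes $p$, we have
\[ \Aut \cG(p,\cN) = \{1,\Fr\} \cong \Z/2\Z. \]
\end{theorem}

The first cases are $\cN=\{2,3\}$ and $\cN=\{6\}$. Our graph records neither degrees nor multiplicities, so the theorem also applies to permutations of $\Sigma_p$ preserving such data. For instance, if $n>1$ is not a prime power and $p$ is large, then exactly two permutation matrices commute with the $n$th Brandt matrix. The theorem also shows that the unlabeled graph determines which $j$-invariants lie in $\F_p$: they are the vertices fixed by every automorphism.

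We deduce Theorem \ref{main_thm} from a statement which tolerates errors. Say that a permutation $u$ of $\Sigma_p$ \textbf{respects $N$-isogenies at $v$} if it maps the set of vertices cyclically $N$-isogenous to $v$ onto the corresponding set for $u(v)$.

\begin{theorem}\label{stability_thm}
Let $\ell$ and $m$ be distinct primes and let $K \geq 0$. There exist $p_0$ and $K'$ with the following property. If $p \geq p_0$ and a permutation $u$ of $\Sigma_p$ respects $\ell^2$-isogenies and $m^2$-isogenies at all but $K$ vertices, then one of $u$ and $\Fr \circ\, u$ moves at most $K'$ vertices.
\end{theorem}

We do not settle the case of a single prime, and our use of compactness leaves the lower bound on $p$ inexplicit. For a single prime we obtain the following.

\begin{corollary}\label{one_prime_cor}
Let $\ell$ and $m$ be distinct primes and let $K \geq 0$. For all sufficiently large $p$, an automorphism of $\cG(p,\{\ell\})$ which respects $m$-isogenies at all but $K$ vertices is $1$ or $\Fr$.
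\end{corollary}

The argument is organized as follows. In \S\ref{background_section} we recall how $\Sigma_p$ is a quotient of a product of trees by an arithmetic group. The quotient map is injective on large balls, except near boundedly many curves with small endomorphisms, where the local picture is governed by isogeny volcanoes. In \S\ref{local_section} we lift $u$ locally away from a bounded set, and we show that the local lifts come from $\PGL_2(\Q_\ell)\times\PGL_2(\Q_m)$. In \S\ref{volcano_section} we use this to continue the lifts across the volcanoes, which gives Theorem \ref{stability_thm}. Theorem \ref{main_thm} and Corollary \ref{one_prime_cor} are proved in \S\ref{aut_section}.

Our results belong with the rigidity theorems for lattices of higher rank \cite{Mar91,BMZ09}, which control the automorphisms of arithmetic quotients of buildings (see, e.g., \cite{FM10}). The idea of studying a lattice in a product of trees through the closures of its projections is due to Burger--Mozes \cite{BM00}. These theorems apply to an automorphism once it is known to lift to the building. A graph automorphism need not preserve the two-dimensional cells near a curve with small endomorphisms, and Example \ref{twist_example} shows that there are local symmetries which do not lift. Most of our work goes into excluding them.

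\section{Background}\label{background_section}

Throughout, the primes dividing the isogeny degrees are fixed. A quantity is \textbf{bounded} if it is bounded independently of $p$.

\subsection{Bruhat--Tits trees}

For a prime $q$, let $T_q$ be the Bruhat--Tits tree of $G_q := \PGL_2(\Q_q)$, identified with its set of vertices. It is $(q+1)$-regular and has boundary $\mathbb{P}^1(\Q_q)$. Its vertices are the maximal orders of $M_2(\Q_q)$, and they fall into two \textbf{types}, even and odd. We write $B(a,r)$ for the closed ball of radius $r$ about $a$. A map from a subtree to $T_q$ is \textbf{projective} if it is the restriction of an element of $G_q$. A \textbf{tripod} of length $k$ with center $a$ is a union of three geodesics of length $k$ leaving $a$ along distinct edges.

\begin{lemma}\label{tripod_lemma}
Two elements of $G_q$ which agree on a tripod of length $k \geq 1$ with center $a$ agree on $B(a,k)$.
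\end{lemma}

\begin{proof}
In suitable coordinates, an element fixing the tripod is represented by some $g\in\GL_2(\Z_q)$, and the sphere of radius $k$ about $a$ is $\mathbb{P}^1(\Z/q^k\Z)$. The three endpoints are distinct modulo $q$, so we may take them to be $0$, $1$ and $\infty$. Then $g$ is scalar modulo $q^k$.
\end{proof}

\begin{lemma}\label{normalizer_lemma}\
\begin{enumerate}
\item If $c\in\Aut(T_q)$ and $cUc^{-1}\subseteq G_q$ for some open subgroup $U$ of $\PSL_2(\Q_q)$, then $c\in G_q$.
\item For each $s$ there is an $R\geq \max\{s,2\}$ with the following property. Let $c$ be an automorphism of $B(a,R)$ such that $chc^{-1}$ is projective for every $h\in\PSL_2(\Q_q)$ fixing $a$. Then the restriction of $c$ to $B(a,s)$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by $c$ is a continuous injective homomorphism $U\to G_q$ of $q$-adic Lie groups. It is therefore analytic with injective differential \cite[Part II, Ch. V]{Ser92}. Every automorphism of $\mathfrak{sl}_2(\Q_q)$ is induced by an element of $G_q$, so there is a $g\in G_q$ such that $g^{-1}c$ centralizes an open subgroup $U'$ of $U$. Each point of $\mathbb{P}^1(\Q_q)$ is the unique fixed point of some unipotent element of $U'$. Thus $g^{-1}c$ fixes the boundary pointwise, and $c=g$.

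(2) Otherwise there are counterexamples with $a$ fixed and $R\to\infty$. A subsequence converges pointwise to some $c\in\Aut(T_q)$ which is not projective on $B(a,s)$. As $G_q$ is closed in $\Aut(T_q)$, this $c$ conjugates the stabilizer of $a$ in $\PSL_2(\Q_q)$ into $G_q$. This contradicts (1).
\end{proof}

\subsection{Uniformization}

Let $B_p$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $\cO$ be a maximal order. For a nonempty finite set $S$ of primes with $p \notin S$, put
\[ X_S := \prod_{q\in S}T_q, \qquad \Lambda_S := \cO[1/S]^\times/\Z[1/S]^\times, \qquad \deg(x,y):=\prod_{q\in S}q^{d(x_q,y_q)}. \]
Splittings of $B_p$ at the primes of $S$ make $\Lambda_S$ act on $X_S$. The Deuring correspondence and strong approximation \cite[Chs. 28 and 42]{Voi21} give a map $j:X_S\to\Sigma_p$ with the following properties.
\begin{itemize}
\item It induces a bijection $\Lambda_S\backslash X_S\cong\Sigma_p$.
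\item If all prime factors of $N$ lie in $S$, then the vertices cyclically $N$-isogenous to $j(x)$ are the $j(y)$ with $\deg(x,y)=N$.
\item The endomorphism ring of $j(x)$ is the maximal order $\cO_x\subseteq \cO[1/S]$ with completions $x_q$ for $q\in S$. Each $\gamma\in\Lambda_S$ has a representative in $\cO_x$ of reduced norm $\deg(x,\gamma x)$.
\item An element of $\cO[1/S]$ of reduced norm $p$ generates the two-sided ideal above $p$, and its action on $X_S$ induces $\Fr$ on $\Sigma_p$.
\end{itemize}

\subsection{Volcanoes}

By a \textbf{surface} in $T_q$ we mean a vertex, an edge or a bi-infinite geodesic. Given a surface, the \textbf{depth} $\delta_q(a)$ of a vertex $a$ is its distance from the surface. A neighbor of $a$ is \textbf{descending} or \textbf{ascending} according as its depth is $\delta_q(a)+1$ or $\delta_q(a)-1$. Every vertex has a descending neighbor. A vertex of positive depth has one ascending neighbor and $q$ descending ones.

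If $F\subseteq M_2(\Q_q)$ is an \'etale quadratic subalgebra, then the vertices containing the maximal order of $F$ form a surface. The group $F^\times$ preserves the resulting depth, and each of its elements moves the vertices of depth at most $d$ by an amount bounded in terms of $d$. This is the local structure behind isogeny volcanoes \cite{Koh96,Sut13}; see \cite{ACL22} for the supersingular setting.

The next lemma is standard. Part (2) goes back to Kaneko \cite{Kan89} and Goren--Lauter \cite{GL07}.

\begin{lemma}\label{small_lemma}
Fix $M\geq 1$.
\begin{enumerate}
\item The number of $v\in\Sigma_p$ having a non-integer endomorphism of degree at most $M$ is bounded.
\item If $p>4M^2$, then elements of reduced norm at most $M$ in a maximal order of $B_p$ commute with each other.
\item If $p>4M^4$ and $x\in X_S$, then there are surfaces in the trees $T_q$ such that
\[ \delta_q(y_q)=\delta_q(y'_q)\quad\text{for all } q\in S \]
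whenever $j(y)=j(y')$ and $\deg(x,y),\deg(x,y')\leq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Deuring's lifting theorem, $v$ is a root modulo $p$ of a Hilbert class polynomial of discriminant at least $-4M$.

(2) The quotient of a maximal order by its two-sided ideal above $p$ is commutative. So $p$ divides $\nrd(\alpha\beta-\beta\alpha)$, which is at most $4M^2$.

(3) If $y'=\gamma y$, then $\deg(x,\gamma x)\leq M^2$. By (2), all $\gamma$ satisfying this inequality come from one quadratic subfield of $B_p$, and we use the surfaces attached to its completions. If the only such $\gamma$ is $1$, then any surfaces will do.
\end{proof}

\subsection{Expansion}

From here through \S\ref{volcano_section} we take $S=\{\ell,m\}$ and write $X=T_\ell\times T_m$. This is the vertex set of a simply connected square complex. We give it the maximum of the two tree metrics, so that balls in $X$ are products of balls. A vertex of $X$ is \textbf{even} if both of its coordinates are. Put
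\[ \Gamma := \cO[1/\ell m]^1/\{\pm1\},\qquad \pi:X\longrightarrow Y:=\Gamma\backslash X, \]
where the superscript denotes reduced norm $1$. By strong approximation, $\Gamma$ is dense in each of $\PSL_2(\Q_\ell)$ and $\PSL_2(\Q_m)$, and $\Lambda_S/\Gamma$ permutes the four pairs of types simply transitively. So $Y$ consists of four copies of $\Sigma_p$. We identify $\Sigma_p$ with the image of the even vertices.

A vertex $x \in X$, or its image in $Y$, is \textbf{$r$-thin} if $d(x,\gamma x)\leq r$ for some $\gamma\in\Gamma\setminus\{1\}$. By Lemma \ref{small_lemma}(1), the number of $r$-thin vertices of $Y$ is bounded for each $r$.

We use the Ramanujan property in the following form; see \cite[Ch. 7]{Lub94}, or \cite{CL26} for a treatment through isogeny graphs with level structure.

\begin{theorem}[Eichler, Jacquet--Langlands, Deligne]\label{Ramanujan}
Let $\Delta$ be a torsion-free congruence subgroup of the norm $1$ group, modulo $\pm 1$, of a maximal $\Z[1/m]$-order in $B_p$. Then $\Delta\backslash T_m$ is a finite connected $(m+1)$-regular graph, and its adjacency eigenvalues other than $\pm(m+1)$ have absolute value at most $2\sqrt m$.
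\end{theorem}

\begin{lemma}\label{path_lemma}
Fix $R\geq2$, and let $\cD\subseteq Y$ have bounded size. For large $p$ there is a set $\cD'\supseteq\cD$ of bounded size with the following property. If $\pi(a,b)\notin\cD'$ and $h\in\PSL_2(\Q_\ell)$ fixes $a$, then there are an element $\gamma\in\Gamma$ agreeing with $h$ on $B(a,R)$ and a path $P\subseteq T_m$ from $b$ to $\gamma b$ such that $\pi(\{a\}\times P)$ avoids $\cD$.
\end{lemma}

\begin{proof}
The property is $\Gamma$-invariant and $\Gamma$ has two orbits on $T_\ell$, so it suffices to treat one $a$ at a time. Let $\Gamma_a$ be the stabilizer of $a$ and let $\Delta\leq\Gamma_a$ be the pointwise stabilizer of $B(a,R)$. An element of $\Delta$ has discriminant divisible by $\ell^{2R}$, so $\Delta$ is torsion-free. The group $H=\Gamma_a/\Delta$ has bounded order and acts on $Z=\Delta\backslash T_m$. The fibers of the map $Z\to Y$ induced by $b\mapsto\pi(a,b)$ are the $H$-orbits.

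Delete from $Z$ the boundedly many vertices above $\cD$. By Theorem \ref{Ramanujan}, a set $A$ of at most half of the vertices of $Z$ has at least $\frac12(\sqrt m-1)^2|A|$ outgoing edges. A union of components of what remains has boundedly many outgoing edges, while $|Z|\to\infty$ with $p$. So for large $p$ one component $C$ contains all but boundedly many vertices. It is unique, hence $H$-stable. We add the image of $Z\setminus C$ to $\cD$.

Suppose now that $b$ lies above $C$. By density, some $\gamma_0\in\Gamma_a$ agrees with $h$ on $B(a,R)$. A path in $C$ from the image of $b$ to that of $\gamma_0b$ lifts to a path from $b$ to $\gamma b$ with $\gamma\in\Delta\gamma_0$.
\end{proof}

\section{Local lifts}\label{local_section}

\subsection{Regular vertices}

For subtrees $W_\ell\subseteq T_\ell$ and $W_m\subseteq T_m$, a \textbf{product map} on $W_\ell\times W_m$ is a map $\alpha\times\beta$, where $\alpha:W_\ell\to T_\ell$ and $\beta:W_m\to T_m$ are type-preserving isometric embeddings.

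\begin{definition}
Let $w:Y\to Y$ be a map. A \textbf{lift} of $w$ on a set $W\subseteq X$ is a map $\varphi:W\to X$ with $\pi\varphi=w\pi$ which takes pairs at distance at most $1$ to pairs at distance at most $1$. A vertex $x$ is \textbf{regular} if there is a product map $\varphi$ on $B(x,2)$ which is a lift and for which $\varphi(x)$ is not $4$-thin. Such a $\varphi$ is a \textbf{germ} at $x$.
\end{definition}

Regularity depends only on $\pi(x)$. If $\varphi$ is a germ at $x$, then $\pi$ is injective on $B(\varphi(x),2)$. So $\varphi$ is determined by $\varphi(x)$, and $\Gamma$ acts simply transitively on the germs at $x$. We call a set regular if all of its vertices are.

\begin{lemma}\label{continuation_lemma}
Let $W\subseteq X$ be nonempty and regular.
\begin{enumerate}
\item If $W$ is connected and $\varphi,\varphi'$ are lifts on $W$, then $\varphi'=\gamma\varphi$ for a unique $\gamma\in\Gamma$.
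\item If $W$ is a product of subtrees, then some product map is a lift on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a unique $\gamma$ for which the two sides agree at a chosen vertex. Two lifts which agree at a regular vertex $x$ agree at its neighbors in $W$, since $\pi$ is injective on $B(\varphi(x),1)$.

(2) If $x,y\in W$ and $d(x,y)\leq1$, then a germ $\varphi$ at $x$ determines a germ at $y$, namely the one with value $\varphi(y)$ at $y$. The two germs agree on their common domain, as $\pi$ is injective on $B(\varphi(y),2)$. These identifications are therefore consistent around each square. Since $W$ is simply connected, there is a compatible choice of germs. The resulting map is locally a product map, and so it is a product map.
\end{proof}

\begin{lemma}\label{extension_lemma}
Let $u$ be a permutation of $\Sigma_p$ which respects $\ell^2$-isogenies and $m^2$-isogenies outside a set of bounded size. Then $u$ extends to a map $w:Y\to Y$ with a bounded number of irregular vertices in $Y$.
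\end{lemma}

\begin{proof}
Write $B^+(x,r)$ for the set of even vertices of $B(x,r)$. Given an even vertex $x$, choose $x'$ above $u(\pi x)$. Call $x$ good if neither $x$ nor $x'$ is $10$-thin and $u$ respects both kinds of isogeny at each vertex of $\pi(B^+(x,4))$. This excludes boundedly many vertices of $\Sigma_p$.

Let $x$ be good. A vertex of $B^+(x,4)$ is reached from $x$ by at most two steps of degree $\ell^2$ and two of degree $m^2$, so $u$ maps $\pi(B^+(x,4))$ into $\pi(B^+(x',4))$. As $\pi$ is injective on both sets, $u$ induces a bijection
\[ \varphi_x:B^+(x,4)\longrightarrow B^+(x',4). \]
Because $x'$ is not $10$-thin, $\varphi_x$ takes pairs of degree $q^2$ to pairs of degree $q^2$ for $q\in\{\ell,m\}$. It is thus an isomorphism of the two-colored graphs defined by these pairs. The components of each color are the coordinate fibers, so $\varphi_x$ acts coordinatewise. In each coordinate, the odd vertices of the ball correspond to the maximal cliques for the relation of being at distance $2$. Hence $\varphi_x$ extends uniquely to a product map on $B(x,4)$.

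Let $x_1\in B^+(x,2)$ also be good, and choose $x_1'=\varphi_x(x_1)$. Then $\varphi_x$ and $\varphi_{x_1}$ agree on $B^+(x_1,2)$ by injectivity of $\pi$, and so they agree on $B(x_1,2)$. We may therefore define $w(\pi y)=\pi\varphi_x(y)$ whenever $x$ is good and $d(x,y)\leq1$. We put $w=u$ on the rest of $\Sigma_p$ and define $w$ arbitrarily elsewhere. If all of $B^+(x,2)$ is good, then $\varphi_x$ is a lift on $B(x,3)$, and so $B(x,1)$ is regular.
\end{proof}

\subsection{Local lifts are projective}

A tree has many more automorphisms than projective ones. The second prime eliminates the others.

\begin{proposition}\label{projective_prop}
Fix $s$, and suppose that $w:Y\to Y$ has a bounded number of irregular vertices. For large $p$ there is a set $\cB_s\subseteq Y$ of bounded size such that if $\pi(x)\notin\cB_s$, then $B(x,s)$ is regular and both components of every lift on $B(x,s)$ are projective.
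\end{proposition}

\begin{proof}
By symmetry it suffices to treat the $\ell$-component. Take $R$ as in Lemma \ref{normalizer_lemma}(2). Let $\cD$ be the image of the set of vertices within distance $R$ of an irregular vertex, and let $\cD'$ be given by Lemma \ref{path_lemma}. Suppose that $x=(a,b)$ does not lie above $\cD'$, and let $\alpha\times\beta$ be a lift on $B(x,R)$.

Let $h\in\PSL_2(\Q_\ell)$ fix $a$, and take $\gamma$ and $P$ as in Lemma \ref{path_lemma}. The set $B(a,R)\times P$ is regular, so it carries a lift $\varphi$ which is a product map with first component $\alpha$. Both $\varphi$ and $\varphi\circ\gamma$ are lifts on $B(a,R)\times\{b\}$. By Lemma \ref{continuation_lemma}(1), there is a $\gamma'\in\Gamma$ with
\[ \alpha\circ h=\gamma'\circ\alpha\quad\text{on } B(a,R). \]
Choose $g\in G_\ell$ with $g\alpha(a)=a$, and put $c=g\alpha$. Then $chc^{-1}$ is the restriction of $g\gamma'g^{-1}$. As $h$ was arbitrary, Lemma \ref{normalizer_lemma}(2) shows that $c$, and hence $\alpha$, is projective on $B(a,s)$. Every other lift differs from this one by an element of $\Gamma$.
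\end{proof}

\section{Lifts across volcanoes}\label{volcano_section}

The following example shows why the thin vertices need an argument.

\begin{example}\label{twist_example}
For large $p\equiv 3 \pmod 4$, a neighborhood of $j=1728$ is modeled on $X/\langle i\rangle$, where $i$ is an involution fixing a vertex $o$. Let $L\subseteq T_\ell$ be the union of two components of $T_\ell\setminus\{o_\ell\}$ which are swapped by $i$, and define $M\subseteq T_m$ likewise. Send $(a,b)$ to $(ia,b)$ on $L\times M$, and fix all other vertices. This induces an automorphism of the graph $X/\langle i\rangle$ which does not come from an automorphism of $X$.
\end{example}

In this section we consider a sequence of primes $p_n\to\infty$, with groups $\Gamma_n$ and quotients $\pi_n:X\to Y_n$. We are given maps $w_n:Y_n\to Y_n$ whose sets $\cB_n\subseteq Y_n$ of irregular vertices have bounded size. The word \textbf{eventually} means for all sufficiently large $n$.

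\subsection{Existence of charts}

Given a set $\cE_n\subseteq Y_n$, an \textbf{$R$-chart} at $x$ is a product map $\varphi$ on $B(x,R)$ such that
\[ \pi_n\varphi(y)=w_n\pi_n(y)\quad\text{for all } y\in B(x,R) \text{ with } \pi_n(y)\notin\cE_n. \]

\begin{proposition}\label{chart_prop}
After passing to a subsequence, there are sets $\cE_n\supseteq\cB_n$ of bounded size such that for each $R$, eventually every vertex of $X$ has an $R$-chart.
\end{proposition}

\begin{proof}
If $B(x,R)$ is regular, then Lemma \ref{continuation_lemma} provides a chart. Otherwise $B(x,R)\subseteq B(z,2R)$ for an irregular vertex $z$. It thus suffices to construct charts of every radius at the irregular vertices. We may assume that $|\cB_n|$ is constant and treat its elements one at a time, each contributing a bounded set to $\cE_n$. After conjugating $\Gamma_n$ in $G_\ell\times G_m$, we may assume that the element under consideration is $\pi_n(o)$ for a fixed vertex $o\in X$.

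\smallskip
\noindent\emph{Step 1: the limiting volcano.} We choose surfaces in $T_\ell$ and $T_m$ such that
\begin{equation}\label{same_depth}
\pi_n(y)=\pi_n(y')\text{ for infinitely many } n\quad\Longrightarrow\quad\delta_q(y_q)=\delta_q(y'_q)\text{ for } q\in\{\ell,m\}.
\end{equation}
After passing to a subsequence, one of two cases holds.

In the first case, the least displacement of $o$ by a nontrivial element of $\Gamma_n$ tends to infinity. The hypothesis of (\ref{same_depth}) then forces $y=y'$. We take the surfaces to be $\{o_\ell\}$ and $\{o_m\}$.

In the second case, there are nontrivial $\gamma_n\in\Gamma_n$ moving $o$ by at most a constant $r_0$. Represent them by quaternions of norm $1$. Their traces lie in the finite set $(\ell m)^{-r_0}\Z\cap(-2,2)$. We may therefore assume that the trace is constant and that $\gamma_n$ converges to some $\gamma=(\gamma_\ell,\gamma_m)$ in $\SL_2(\Q_\ell)\times\SL_2(\Q_m)$. The algebras $\Q_q[\gamma_q]$ are \'etale and quadratic, and we take their surfaces. If $\gamma'_ny=y'$ for infinitely many $n$, then these $\gamma_n'$ move $o$ by a bounded amount. By Lemma \ref{small_lemma}(2) they eventually commute with $\gamma_n$. A limit point of the $\gamma'_n$ then commutes with $\gamma$ and sends $y$ to $y'$, which proves (\ref{same_depth}).

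\smallskip
\noindent\emph{Step 2: exceptional vertices have bounded depth.} Let $\cB_{s,n}$ be the sets given by Proposition \ref{projective_prop}. By a diagonal argument we may assume that, for each $y$ and $s$, each of the statements $\pi_n(y)\in\cB_n$ and $\pi_n(y)\in\cB_{s,n}$ is eventually true or eventually false. Let $Z$ and $Z_s$ be the sets of $y$ for which they are eventually true.

If $|\cB_n|\leq k$, then among any $k+1$ vertices of $Z$ there are two with the same image in $Y_n$ for infinitely many $n$. By (\ref{same_depth}), the depths take finitely many values on $Z$. The same holds for each $Z_s$. Choose $d\geq 0$ so that $Z$ is contained in
\[ C:=\{(a,b)\in X:\delta_\ell(a)\leq d\text{ and }\delta_m(b)\leq d\}. \]
In the first case of Step 1, the set $C$ is finite, and our contribution to $\cE_n$ is $\pi_n(C)$. In the second case, $\gamma$ moves each vertex of $C$ by at most some constant $r$, and our contribution is the set of $r$-thin vertices of $Y_n$. In both cases, each fixed $y\in C$ eventually lies above $\cE_n$.

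Fix $\rho>d$. It remains to find, eventually, a product map on $B(o,\rho)$ which is a lift on $B(o,\rho)\setminus C$.

\smallskip
\noindent\emph{Step 3: lifts along branches.} For $q\in\{\ell,m\}$, put
\[ V_q=B(o_q,\rho)\quad\text{and}\quad D_q=B(o_q,3\rho+2). \]
A \textbf{branch} of $T_q$ is a component of the set of vertices of depth greater than $d$. Let $L_1,\dots,L_I$ be the branches of $T_\ell$ meeting $V_\ell$, and let $M_1,\dots,M_J$ be the branches of $T_m$ meeting $V_m$. Both lists are nonempty because $\rho>d$.

Depth is unbounded on $M_j$, so there is a $b_j\in M_j$ with $(o_\ell,b_j)\notin Z_{3\rho+2}$. Let $M_j'$ be the finite subtree of $M_j$ spanned by $b_j$ and $M_j\cap D_m$. The finite set $D_\ell\times M_j'$ avoids $Z$, so eventually it is regular and carries a lift
\[ \alpha_j\times\beta_j'\quad\text{on } D_\ell\times M'_j. \]
Proposition \ref{projective_prop} at $(o_\ell,b_j)$ and Lemma \ref{continuation_lemma}(1) show that $\alpha_j$ is projective on all of $D_\ell$. In the same way, we eventually have lifts
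\[ \alpha_i'\times\beta_i\quad\text{on } (L_i\cap D_\ell)\times D_m \]
with $\beta_i$ projective on $D_m$.

\smallskip
\noindent\emph{Step 4: matching the branches.} The overlaps $(L_i\cap D_\ell)\times(M_j\cap D_m)$ are nonempty, connected and regular. We modify the lift for each $L_i$ by an element of $\Gamma_n$ so that it agrees with the lift for $M_1$ on their overlap. We then modify the lift for each $M_j$ with $j\geq2$ so that it agrees with the lift for $L_1$. For all $i$ and $j$, we now have
\begin{align*}
\alpha_i'&=\alpha_1\ \text{ on } L_i\cap D_\ell, & \beta_j'&=\beta_1\ \text{ on } M_j\cap D_m,\\
\alpha_j&=\alpha_1\ \text{ on } L_1\cap D_\ell, & \beta_i&=\beta_1\ \text{ on } M_1\cap D_m.
\end{align*}

Choose $a_0\in L_1\cap V_\ell$ and a descending neighbor $a_1$ of $a_0$. The set $L_1\cap D_\ell$ contains a tripod of length $2\rho+1$ with center $a_1$: two legs descend from $a_1$, and the third ascends to $a_0$ and then descends along another edge. The maps $\alpha_j$ are projective, so by Lemma \ref{tripod_lemma} they all agree on $V_\ell\subseteq B(a_1,2\rho+1)$. Likewise the $\beta_i$ all agree on $V_m$.

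It follows that $\alpha_1\times\beta_1$ is a lift on every $V_\ell\times(M_j\cap V_m)$ and on every $(L_i\cap V_\ell)\times V_m$. These sets cover $B(o,\rho)\setminus C$.
\end{proof}

\subsection{Gluing the charts}

We keep the subsequence and the sets $\cE_n$ of Proposition \ref{chart_prop}.

\begin{proposition}\label{gluing_prop}
Eventually there is a bijective product map $\Phi_n:X\to X$ such that $\Phi_n\Gamma_n\Phi_n^{-1}\subseteq\Gamma_n$ and $\pi_n\Phi_n=w_n\pi_n$ outside $\pi_n^{-1}(\cE_n)$.
\end{proposition}

\begin{proof}
Let $k\geq1$ bound $|\cE_n|$, and fix $R\geq k$. We claim that eventually $\Gamma_n$ acts simply transitively on the $R$-charts at every vertex $x=(a,b)$.

Apply Lemma \ref{small_lemma}(3) with $M=(\ell m)^R$. Each of the resulting depth functions takes at most $k$ values on $B(x,R)\cap\pi_n^{-1}(\cE_n)$. By descending at most $k$ steps from $a$ and from $b$, we find vertices $a_1$ and $b_1$ whose depths are not among these values. The connected set
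\[ Q=\bigl(B(a,R)\times\{b_1\}\bigr)\cup\bigl(\{a_1\}\times B(b,R)\bigr) \]
then avoids $\pi_n^{-1}(\cE_n)$. It is regular, and every $R$-chart at $x$ is a lift on it. Two such charts thus differ on $Q$ by a unique element of $\Gamma_n$. A product map on $B(x,R)$ is determined by its restriction to $Q$, so the claim follows.

Take $n$ so large that the claim holds for $R=k$, $k+1$ and $k+2$. Let $\varphi$ be a $(k+2)$-chart at $x$. If $d(x,y)\leq1$, then exactly one $(k+2)$-chart $\varphi^y$ at $y$ agrees with $\varphi$ on $B(y,k+1)$. If $x$, $y$ and $z$ lie in one square, then $\varphi^z$ and $(\varphi^y)^z$ both agree with $\varphi$ on $B(z,k)$, so they are equal. Since $X$ is simply connected, there is a compatible family $(\varphi_x)_{x\in X}$ of $(k+2)$-charts, unique up to the action of $\Gamma_n$.

Put $\Phi_n(x)=\varphi_x(x)$. This map agrees with $\varphi_x$ on $B(x,1)$, so it is a product map. It is bijective, as is any isometric embedding of $T_q$ into itself, and it satisfies $\pi_n\Phi_n=w_n\pi_n$ outside $\pi_n^{-1}(\cE_n)$. For $\gamma\in\Gamma_n$, the family $(\varphi_{\gamma x}\circ\gamma)_{x \in X}$ is also compatible, and so $\Phi_n\gamma\in\Gamma_n\Phi_n$.
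\end{proof}

\begin{lemma}\label{Frobenius_lemma}
A product map $\Phi=\alpha\times\beta$ on $X$ with $\Phi\Gamma\Phi^{-1}\subseteq\Gamma$ induces $1$ or $\Fr$ on $\Sigma_p$.
\end{lemma}

\begin{proof}
Taking closures shows that $\alpha$ conjugates $\PSL_2(\Q_\ell)$ into itself, so $\alpha\in G_\ell$ by Lemma \ref{normalizer_lemma}(1). Conjugation by $\alpha$ maps $\cO[1/\ell m]^1$ into itself and hence preserves its $\Q$-span, which is $B_p$. By the Skolem--Noether theorem, $\alpha$ is induced by some $b\in B_p^\times$. Similarly $\beta$ is induced by some $b'\in B_p^\times$. For $\gamma\in\cO[1/\ell m]^1$ we have $b\gamma b^{-1}=\pm b'\gamma b'^{-1}$, so $b^{-1}b'$ commutes with $\gamma^2$. These squares span $B_p$, and so we may take $b'=b$.

For $q\nmid\ell mp$, the group $\cO[1/\ell m]^1$ is dense in $\cO_q^1 \cong \SL_2(\Z_q)$, which spans $\cO_q$. Thus $b\cO_qb^{-1}\subseteq\cO_q$, and $b\in\Q_q^\times\cO_q^\times$. The valuations of $\nrd(b)$ at $\ell$ and $m$ are even because $\Phi$ preserves types. After scaling $b$ by a rational number, we therefore have $b\in\cO[1/\ell m]$ and $\nrd(b)\in\{1,p\}$. It induces the identity in the first case and $\Fr$ in the second.
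\end{proof}

\begin{proof}[Proof of Theorem \ref{stability_thm}]
If the theorem fails, then there are primes $p_n\to\infty$ and permutations $u_n$ satisfying its hypothesis such that $u_n$ and $\Fr\circ\, u_n$ each move more than $n$ vertices. Extend $u_n$ to $w_n$ by Lemma \ref{extension_lemma}. By Propositions \ref{chart_prop} and \ref{gluing_prop} and Lemma \ref{Frobenius_lemma}, along a subsequence $u_n$ agrees with $1$ or $\Fr$ outside a set $\cE_n$ of bounded size. This is a contradiction.
\end{proof}

\section{Automorphisms of $\cG(p,\cN)$}\label{aut_section}

Now let $\cN$ be a nonempty finite set of integers greater than $1$. Let $N_0$ be its largest element and let $S$ be the set of primes dividing its elements. Let $\cX$ be the graph on $X_S$ in which $x$ and $y$ are adjacent if $\deg(x,y)\in\cN$. This graph does not depend on $p$. In this section, distances between vertices of $\cX$ or of $\cG(p,\cN)$ are measured in these graphs.

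\subsection{Recovering two primes from the graph}

We read off isogeny degrees from the asymptotics of walks, by a ratio limit argument of the kind used for trees by Sawyer \cite{Saw78}.

\begin{lemma}\label{recovery_lemma}
Suppose that $|S|\geq2$, and let $\ell<m$ be the two smallest elements of $S$. Every automorphism of $\cG(p,\cN)$ respects $\ell^2$-isogenies and $m^2$-isogenies outside a set of bounded size.
\end{lemma}

\begin{proof}
We recall the spherical functions $\phi_{q,\theta}(k)$ of $T_q$, where $\theta\in[0,\pi]$ and $k\geq0$ \cite[Ch. II]{FN91}. They satisfy $\phi_{q,\pi-\theta}(k)=(-1)^k\phi_{q,\theta}(k)$ and
\[ |\phi_{q,\theta}(k)|\leq\phi_{q,0}(k)=q^{-k/2}\left(1+k\,\frac{q-1}{q+1}\right)=:\Xi_q(k). \]
For $k\geq1$, equality holds only if $\theta\in\{0,\pi\}$. The Plancherel measure on $[0,\pi]$ has full support and is invariant under $\theta\mapsto\pi-\theta$. Let $\mu$ be the product of these measures over $q \in S$. With $k_q=d(x_q,y_q)$, the number of walks of length $n$ from $x$ to $y$ in $\cX$ is
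\[ W_n(x,y)=\int A(\theta)^n\prod_{q\in S}\phi_{q,\theta_q}(k_q)\,d\mu(\theta),\qquad A(\theta)=\sum_{N\in\cN}\psi(N)\prod_{q\in S}\phi_{q,\theta_q}(\ord_qN), \]
where $\psi$ is the Dedekind psi function.

Identify $\{0,\pi\}^S$ with $\{\pm1\}^S$. The function $A^2$ attains its maximum exactly on the subgroup $E$ of those $\epsilon$ for which $\prod_q\epsilon_q^{\ord_qN}$ is independent of $N\in\cN$, and it is invariant under the corresponding reflections. So the probability measures proportional to $A^{2n}\mu$ converge to the uniform measure on $E$, and
\[ I(x,y):=\lim_{n\to\infty}\frac{W_{2n}(x,y)}{W_{2n}(x,x)}=\prod_{q\in S}\Xi_q(k_q)\cdot\frac1{|E|}\sum_{\epsilon\in E}\prod_{q\in S}\epsilon_q^{k_q}. \]
The last average is $0$ or $1$, and it is $1$ if all $k_q$ are even. Hence $I(x,y)$ is a nonzero rational number if and only if all $k_q$ are even. In that case $x$ and $y$ lie in the same component of $\cX$.

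Now $\Xi_q(k)$ is strictly decreasing in $k$, and $\Xi_q(2)=\frac{3q-1}{q(q+1)}$ is strictly decreasing in $q$. Consider the vertices $y\neq x$ for which $I(x,y)$ is a nonzero rational number. Among them, $I(x,y)$ is largest exactly when $\deg(x,y)=\ell^2$. Among those which cannot be reached from $x$ by steps of degree $\ell^2$, it is largest exactly when $\deg(x,y)=m^2$. It follows that every automorphism of a component of $\cX$ preserves the pairs of degree $\ell^2$ and the pairs of degree $m^2$.

As $\cX$ is vertex-transitive and locally finite, compactness gives an $R$ with the following property. For $q\in\{\ell,m\}$, the vertices at degree $q^2$ from the center of a ball of radius $R$ lie in that ball, and every center-preserving isomorphism between two such balls matches these vertices.

Let $u \in \Aut\cG(p,\cN)$. If $v=j(x)$ has no non-integer endomorphism of degree at most $N_0^{2R+1}$, then $j$ maps the ball of radius $R$ about $x$ isomorphically onto the ball of radius $R$ about $v$. By Lemma \ref{small_lemma}(1), this holds for both $v$ and $u(v)$ with boundedly many exceptions. At all other $v$, the automorphism $u$ respects $\ell^2$-isogenies and $m^2$-isogenies.
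\end{proof}

\subsection{Automorphisms with bounded support}

The last step is a descent in the volcano. It makes no assumption on $S$.

\begin{lemma}\label{support_lemma}
Fix $k$. For large $p$, an automorphism $u$ of $\cG(p,\cN)$ which moves at most $k$ vertices is trivial.
\end{lemma}

\begin{proof}
Suppose that the set $F$ of vertices moved by $u$ contains some $v_0=j(x_0)$. There is a $t$ with $0\leq t\leq2k$ such that no vertex of $F$ has distance $t+1$ or $t+2$ from $v_0$. Apply Lemma \ref{small_lemma}(3) at $x_0$ with $M=N_0^{2k+2}$. For $y$ within distance $t+2$ of $x_0$, the conductor
\[ f(y):=\prod_{q\in S}q^{\delta_q(y_q)} \]
then depends only on $j(y)$.

Among the $y$ within distance $t$ of $x_0$ with $j(y)\in F$, choose one maximizing $f$, and put $v=j(y)$. By the choice of $t$, we have $f(y')\leq f(y)$ for every $y'$ within distance $t+2$ of $x_0$ with $j(y')\in F$. Let $z$ be obtained from $y$ by descending $\ord_qN_0$ steps in each tree $T_q$. Then $f(z)=N_0f(y)$, so $j(z)$ is a neighbor of $v$ which is fixed by $u$.

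Hence $u(v)$ is also a neighbor of $j(z)$, say $u(v)=j(y')$ with $\deg(z,y')\in\cN$. Since $u(v)\in F$, we have
\[ f(y)\geq f(y')\geq\frac{f(z)}{\deg(z,y')}\geq\frac{f(z)}{N_0}=f(y). \]
Equality forces $y'$ to be obtained from $z$ by ascending $\ord_qN_0$ steps in each tree. Ascending neighbors are unique, so $y'=y$. Thus $u(v)=v$, a contradiction.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Frobenius is an automorphism of $\cG(p,\cN)$, and it has order $2$ for $p>71$ by \cite{Ogg75}. Let $u$ be any automorphism. By Lemma \ref{recovery_lemma} and Theorem \ref{stability_thm}, one of $u$ and $\Fr\circ\, u$ moves a bounded number of vertices. For large $p$ it is trivial by Lemma \ref{support_lemma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one_prime_cor}]
Let $q\in\{\ell,m\}$, and suppose that $v$ has no non-integer endomorphism of degree at most $q^4$. The vertices cyclically $q^2$-isogenous to $v$ are then the vertices other than $v$ reached from it by two edges of $\cG(p,\{q\})$. By Lemma \ref{small_lemma}(1), an automorphism as in the statement therefore respects $\ell^2$-isogenies and $m^2$-isogenies outside a set of bounded size. The result follows from Theorem \ref{stability_thm} and Lemma \ref{support_lemma} with $\cN=\{\ell\}$.
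\end{proof}

\end{document}
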